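# Sample-Optimal Private Chi-Square Tests for Contingency Tables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constant factors, how many records a differentially private test needs to check independence in an $r\times c$ table, or conditional independence in an $r\times c\times s$ table. The result is uniform in the table size, the privacy level and the error probability. It covers pure, approximate and zero-concentrated differential privacy. The optimum is attained by a near-linear-time chi-square test whose weights are computed from the observed margins, and whose Type I error is controlled at every sample size. Conditioning has a privacy cost with no counterpart in goodness of fit testing. We also show that tests based on a histogram with Gaussian noise can need polynomially more records than the optimum.

## 1 Introduction

Aggregate statistics can reveal who took part in a study, as Homer et al. [H+08] demonstrated for genetic data. Differential privacy prevents such attacks, but scientists still need to run their usual tests. With categorical data they most often ask whether two variables are independent, possibly after controlling for a third variable such as ancestry or study site.

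Kifer and Rogers [KR17] gave a general way to calibrate private versions of these tests. They add Gaussian noise to the histogram, change the statistic so that its limiting distribution is again chi-square, and compare power by simulation. Behind those comparisons lies a basic question: how many records does the *best* private test need to keep both Type I and Type II errors small? The answer is known for goodness of fit. For independence the known bounds do not match, and for conditional independence we know of no sample-optimal private test.

We answer the question for both problems. Consider a table with $r$ rows, $c$ columns, $s$ strata and $d=rcs$ cells, and alternatives at $\ell_1$ distance $\gamma$ from the null hypothesis. Under $\epsilon$-differential privacy and at constant error probability, the optimal sample size is, up to constants, the non-private sample size plus

$$
\frac1{\gamma\epsilon}+\frac{d^{1/3}}{\gamma^{4/3}\epsilon^{2/3}}+\frac{d^{1/2}}{\gamma\,\epsilon^{1/2}}+\frac{s^{3/4}(rc)^{1/4}}{\gamma\,\epsilon^{1/4}} .
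$$

The first three terms are the cost of testing one fully specified distribution on $d$ cells. When $s=1$ the fourth term can be dropped, so the $r+c-2$ unknown marginal parameters add nothing to the cost of privacy. The fourth term is specific to conditioning, and it can dominate. For $2\times2\times s$ tables and constant $\gamma$, the optimal sample size has order $s^{7/8}+s^{3/4}\epsilon^{-1/4}+\epsilon^{-1}$. Theorem 4.1 gives the full statement.

The main obstacle is that an optimal test must down-weight heavy rows, columns and strata, and these are unknown. If the weights are estimated from a separate sample, one record in that sample can change the contributions of very many others. We compute the weights from the same records that enter the statistic. A record then changes the weight of a row holding $k$ records by a relative amount $O(1/k)$, so its total influence is bounded on every dataset. The same calculation gives exponential concentration, which is why no logarithmic factors are lost.

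Section 2 reviews earlier work and Section 3 collects the facts about privacy that we use. Section 4 states the main theorem and introduces the statistics. Section 5 proves the upper bound and Section 6 the lower bound. Section 7 treats two-way tables and tests based on noisy histograms, and Section 8 concludes.

## 2 Related Work

One line of work calibrates tests computed from noisy counts in tables of fixed size [WLK15, GLRV16, KR17]. Kalemaj, Kasiviswanathan and Ramdas [KKR24] give private conditional independence tests that allow a continuous conditioning variable. Their tests rely on regression estimates or on a known conditional distribution.

A second line studies sample complexity. Private goodness of fit was considered in [CDK17, ADR18] and solved at constant error probability by Acharya, Sun and Zhang [ASZ18]. Zhang [Z21] solved the discrete two-sample problem, and Kim [K26] solved its analogue for smooth densities. The closest work to ours is that of Aliakbarpour, Diakonikolas, Kane and Rubinfeld [ADKR19]. They give a near-optimal private independence test for two-way tables at constant error probability, with extra logarithmic factors in the privacy terms. They reduce sensitivity by averaging over permutations of the records used for reweighting and for testing. Our weights are related in spirit, but they have a closed form, give constant worst-case sensitivity, and extend to stratified tables.

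Without privacy, independence testing was solved by Diakonikolas and Kane [DK16], who introduced the flattening of heavy rows and columns. It was solved for all error probabilities in [DGKPP21]. Canonne, Diakonikolas, Kane and Stewart [CDKS18] gave a conditional independence test whose sample size is our non-private term at constant error probability. They proved it optimal for bounded $r,c$, and for $r=c=s$ at constant distance. See [SST25] for related results on conditional mutual information. We need the non-private lower bound for all parameters, so we include a proof in the appendix, building on the hard instances of [DK16, CDKS18].

We borrow several other ideas. Simulating the product of the marginals by pairing records goes back to [BFF+01], and pairing within strata is used in [SST25]. Our statistic adds a term to the denominator of the two-sample statistic of [CDVV14]. For dense tables we use absolute differences, as in [DGKPP21, Z21, K26]. Charging excess collisions to the signal is an idea from [DGKPP21]. The lower bounds use the perturbations of Paninski [P08], the coupling method of [ASZ18], and the matching of three moments from [CDKS18].

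## 3 Privacy Preliminaries

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\asymp B$ if this holds in both directions. The value of $C$ may change from line to line. Two datasets of size $n$ are *neighbors* if they differ in one record.

**Definition 3.1** ([DMNS06, DKMMN06, BS16]). A randomized algorithm $\mathcal M$ is $(\epsilon,\delta)$-DP if $\Pr[\mathcal M(\mathbf x)\in E]\le e^\epsilon\Pr[\mathcal M(\mathbf x')\in E]+\delta$ for all neighbors $\mathbf x,\mathbf x'$ and events $E$. It is $\rho$-zCDP if the Rényi divergences satisfy $\mathrm D_a(\mathcal M(\mathbf x)\|\mathcal M(\mathbf x'))\le\rho a$ for all neighbors and all $a>1$.

Fix one of these definitions, with $\epsilon,\rho>0$ and $0\le\delta<1/2$, and call an algorithm satisfying it *private*. For an error probability $0<\alpha\le1/3$, put

$$
L=\ln\frac1\alpha,\qquad
K=\begin{cases}\sqrt{L/\rho}&\text{under }\rho\text{-zCDP},\\[2pt] \dfrac1\epsilon\ln\Big(1+\dfrac{\epsilon}{\epsilon\alpha+\delta}\Big)&\text{under }(\epsilon,\delta)\text{-DP}.\end{cases}
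$$

In particular, $K\asymp L/\epsilon$ when $\delta=0$.

Under zCDP let $Z\sim N(0,1/(2\rho))$. Under DP let $Z$ have density proportional to $e^{-\epsilon|x|}$ on $|x|\le\epsilon^{-1}\ln(1+(e^\epsilon-1)/(2\delta))$, which is the whole line when $\delta=0$. If $|t-t'|\le\Delta$, the laws of $t+\Delta Z$ and $t'+\Delta Z$ satisfy the inequality in Definition 3.1 [DMNS06, BS16, GDGK20].

**Lemma 3.2.**

(a) With probability at least $1-\alpha/4$, we have $|Z|\lesssim K+L$.

(b) Let $\phi$ be the rejection probability of a private test. If $\mathbf x$ and $\mathbf x'$ differ in $k\le K/4$ records, then $\phi(\mathbf x')\le\frac14+\phi(\mathbf x)/\sqrt\alpha$.

*Proof.* (a) The Gaussian case is the usual tail bound. In the other case, $|Z|\le\epsilon^{-1}\ln(4/\alpha)$ with the stated probability, which suffices if $\epsilon>1$. If $\epsilon\le1$, then also $|Z|\le\epsilon^{-1}\ln(1+\epsilon/\delta)$, and the smaller of the two bounds is $O(K)$.

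(b) Under zCDP, group privacy [BS16] gives $\mathrm D_2\le2k^2\rho$. By Cauchy–Schwarz,
$$\phi(\mathbf x')\le e^{k^2\rho}\sqrt{\phi(\mathbf x)}\le\alpha^{-1/4}\sqrt{\phi(\mathbf x)}\le\tfrac14+\phi(\mathbf x)/\sqrt\alpha .$$
Under DP, iterating the definition gives $\phi(\mathbf x')\le e^{k\epsilon}\phi(\mathbf x)+(\delta/\epsilon)(e^{k\epsilon}-1)$. Let $y=\epsilon/(\epsilon\alpha+\delta)$. Then $e^{k\epsilon}\le(1+y)^{1/4}\le\min\{\alpha^{-1/2},1+y/4\}$, and $\delta y/\epsilon\le1$. ∎

## 4 Margin-Weighted Chi-Square Statistics

### 4.1 The Testing Problem

We observe $n$ independent records $(x,y,z)\in[r]\times[c]\times[s]$ from an unknown distribution $\mathbf p$. Here $r\ge c\ge2$, $s\ge1$ and $d=rcs$. The null hypothesis $H_0$ says that $x$ and $y$ are independent given the stratum $z$. We call $\mathbf p$ *$\gamma$-far* if its $\ell_1$ distance from every null distribution is at least $\gamma$.

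Let $n^*$ be the least $n$ for which some private test has Type I error at most $\alpha$ on all of $H_0$ and Type II error at most $\alpha$ on all $\gamma$-far distributions. Define

$$
N_0=\frac{\sqrt{dL}+L}{\gamma^2}+\frac{d^{2/3}L^{1/3}}{c^{1/3}\gamma^{4/3}}+\frac{d^{1/2}(sL)^{1/4}}{\gamma}+\min\left\{\frac{(s^5d^2L)^{1/8}}{\gamma},\frac{(s^4d^2L)^{1/7}}{\gamma^{8/7}}\right\},
$$

$$
\Pi=\frac K\gamma+\frac{d^{1/3}K^{2/3}}{\gamma^{4/3}}+\frac{\sqrt{dK}}{\gamma}+\frac{(s^2dK)^{1/4}}{\gamma}.
$$

**Theorem 4.1 (Main theorem).** For all table sizes and privacy parameters as above, all $0<\alpha\le1/3$ and all $0<\gamma\le10^{-4}$,
$$n^*\asymp N_0+\Pi .$$
The upper bound holds for all $\gamma\le1$. It is attained by Algorithm 1, which does not use $\gamma$ and has Type I error at most $\alpha$ for every $n$.

Solving for $n$ shows that $n\gtrsim N_0+\Pi$ is equivalent to the following five inequalities:

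$$n\gamma^2\gtrsim\sqrt{dL}+L,\tag{N1}$$
$$n^2\gamma^2/d\gtrsim\sqrt{nL/c},\tag{N2}$$
$$n^2\gamma^2/d\gtrsim\sqrt{sL},\tag{N3}$$
$$n^4\gamma^4/(s^2d)\gtrsim\sqrt{\min\{n,s\}\,L},\tag{N4}$$
$$\min\left\{n\gamma,\ \frac{n^{3/2}\gamma^2}{\sqrt d},\ \frac{n^2\gamma^2}{d},\ \frac{n^4\gamma^4}{s^2d}\right\}\gtrsim K.\tag{P}$$

### 4.2 Signed Records

Let $N_z$ be the number of records in stratum $z\in[s]$. Put them in uniformly random order and form $M_z=\lfloor N_z/2\rfloor$ consecutive pairs. For each pair $(x,y,z),(x',y',z)$, draw a fair sign $\sigma$. Output a *signed record* with sign $\sigma$, located in cell $(x,y,z)$ if $\sigma=1$ and in cell $(x,y',z)$ if $\sigma=-1$.

**Lemma 4.2.** The multisets of signed records obtained from two neighboring datasets can be coupled so that they differ by at most six insertions and deletions.

*Proof.* Suppose one record is added to a stratum. Append it to the random order, then swap it with the record in a uniformly random position, possibly its own. The new order is uniform. Keep the signs attached to the positions of the pairs. At most one old pair changes and at most one new pair appears, which costs three insertions and deletions. Now pass between the two neighbors through their $n-1$ common records. ∎

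For a cell $v=(i,j,z)$, let $p_v$ be the conditional probability of $(i,j)$ given $z$. Let $q_v=p_{i\cdot z}\,p_{\cdot jz}$ be the product of the conditional marginals. Strata of probability zero are ignored. Put

$$
u_v=\frac{p_v+q_v}2,\qquad b_v=\frac{p_v-q_v}{p_v+q_v},\qquad \gamma_z=\sum_{v\in z}|p_v-q_v|\le2,
$$

with $b_v=0$ when $u_v=0$. Given the stratum sizes, the signed records are independent. One in stratum $z$ lies in cell $v\in z$ with probability $u_v$, and given this its sign has mean $b_v$. Note that $u$, $p$ and $q$ have the same marginals in each stratum. Under $H_0$, every $b_v$ is zero.

### 4.3 The Statistics and Their Sensitivity

Let $S_v$ be the number of signed records in cell $v=(i,j,z)$, and let $D_v$ be the sum of their signs. Let $S_{i\cdot z}$ and $S_{\cdot jz}$ be the row and column totals within the stratum. For a positive function $\kappa$, define

$$
T_\kappa=\sum_{v:\,S_v\ge2}\frac{D_v^2-S_v}{H_v},\qquad H_v=S_v+\kappa(M_z)\,S_{i\cdot z}\,S_{\cdot jz}.
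$$

We write $T_1$ and $T_2$ for the statistics given by

$$
\kappa_1(k)=1,\qquad \kappa_2(k)=\frac{1+ks/n}{(1+k/r)(1+k/c)} .
$$

Both functions satisfy $|\ln\kappa(k)-\ln\kappa(k-1)|\le2/(k-1)$ for $k\ge2$.

Let $e_k(b)$ be the expected absolute value of a sum of $k$ independent signs with mean $b$. Our third statistic is

$$T_3=\sum_v\big(|D_v|-e_{S_v}(0)\big).$$

The statistic $T_1$ will detect dependence in rare strata. For the other strata we use $T_2$ when $n\le d$ and $T_3$ when $n>d$.

Inserting or deleting a signed record changes $T_3$ by at most 2. The next lemma is the key step, and it handles $T_1$ and $T_2$.

**Lemma 4.3.** Take any multiset of signed records and any $\kappa\in\{\kappa_1,\kappa_2\}$. Attach a number $f(t,t')\in[-1,1]$ to each ordered pair of distinct records in the same cell, and let
$$\Phi=\sum_{v:\,S_v\ge2}\frac1{H_v}\sum_{t\ne t'\text{ in }v}f(t,t').$$
Let $\Phi^{(t)}$ be the value after record $t$ is deleted and all denominators are recomputed. Then $|\Phi-\Phi^{(t)}|\le50$. If $f\ge0$, then also $\sum_t|\Phi-\Phi^{(t)}|\le50\,\Phi$.

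*Proof.* For an occupied cell $v=(i,j,z)$ and a record $t$, put
$$
\omega_{vt}=\frac{\mathbf 1\{t\text{ in cell }v\}}{S_v}+\frac{\mathbf 1\{t\text{ in row }(i,z)\}}{S_{i\cdot z}}+\frac{\mathbf 1\{t\text{ in column }(j,z)\}}{S_{\cdot jz}}+\frac{\mathbf 1\{t\text{ in stratum }z\}}{M_z}.
$$
Summing each of the four terms separately gives
$$\sum_t\omega_{vt}=4,\qquad\sum_vS_v\,\omega_{vt}=4.\tag{1}$$

Delete $t$, and consider a cell $v$ that still holds at least two records. Let $H_v'$ be its new denominator. Any of its four counts that decreased had a value $k\ge3$, so the logarithm of that count changed by at most $1/(k-1)\le\min\{1/2,\,3/(2k)\}$. Together with the bound on $\kappa$, this gives $|\ln(H_v/H'_v)|\le\min\{2,3\omega_{vt}\}$. Since $|e^x-1|\le4|x|$ for $|x|\le2$,
$$\left|\frac1{H_v'}-\frac1{H_v}\right|\le\frac{12\,\omega_{vt}}{H_v}.$$

Because $H_v\ge S_v$, removing the pairs that contain $t$ changes $\Phi$ by at most 2. Reweighting the remaining pairs changes it by at most $12\sum_v\omega_{vt}S_v^2/H_v\le48$, by the second identity in (1).

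Now let $f\ge0$ and sum over $t$. Each pair is removed twice, for a total of $2\Phi$. The reweighting contributes at most $48\Phi$, by the first identity in (1). ∎

Taking $f(t,t')=\sigma_t\sigma_{t'}$ gives $\Phi=T_\kappa$.

### 4.4 Concentration

The second conclusion of Lemma 4.3 is a self-bounding property. We use it through a standard form of the entropy method.

**Lemma 4.4.** Let $\Phi\ge0$ be a bounded function of finitely many independent variables, and let $\Phi^{(t)}$ not depend on the $t$-th variable. Suppose that $|\Phi-\Phi^{(t)}|\le A$ and $\sum_t|\Phi-\Phi^{(t)}|\le A\Phi$, where $A\ge1$. Then each of the inequalities
$$\Phi\le2\,\mathbb E\Phi+2A^2x,\qquad\Phi\ge\tfrac23\,\mathbb E\Phi-2A^2x$$
holds with probability at least $1-e^{-x}$.

*Proof.* The modified logarithmic Sobolev inequality [BLM13, Theorem 6.6] states that, for all real $\lambda$,
$$
\lambda\,\mathbb E[\Phi e^{\lambda\Phi}]-\mathbb Ee^{\lambda\Phi}\ln\mathbb Ee^{\lambda\Phi}\le\sum_t\mathbb E\big[e^{\lambda\Phi}\,\varphi(-\lambda(\Phi-\Phi^{(t)}))\big],
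$$
where $\varphi(y)=e^y-y-1$. We have $\varphi(y)\le y^2$ for $|y|\le1$, and $\sum_t(\Phi-\Phi^{(t)})^2\le A^2\Phi$. So $\psi(\lambda)=\ln\mathbb Ee^{\lambda\Phi}$ satisfies $(\psi/\lambda)'\le A^2\psi'$ for $0<|\lambda|\le1/A$. Integrating between $0$ and $\lambda$ gives $(1-A^2\lambda)\psi(\lambda)\le\lambda\,\mathbb E\Phi$ for either sign of $\lambda$. Apply Markov's inequality with $\lambda=\pm1/(2A^2)$. ∎

## 5 Private Conditional Independence Tests

Let $C_0$ be a sufficiently large absolute constant, and put
$$V_1=\min\{n,s\},\qquad V_2=s+n/c+n^2/d,\qquad V_3=n.$$

> **Algorithm 1 (Private margin-weighted chi-square test).**
> 1. Form the signed records and compute $T_1,T_2,T_3$.
> 2. Set $T=\max_{\ell\in\{1,2,3\}}\big(T_\ell-C_0\sqrt{V_\ell L}\big)$.
> 3. Draw $Z$ as in Section 3. Reject if $T+300Z>C_0(K+L)$.

Only occupied cells enter the computation, so it takes $O(n\log n)$ operations.

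**Theorem 5.1.** Algorithm 1 is private.

*Proof.* Couple the signed records of two neighbors as in Lemma 4.2. By Lemma 4.3, the two values of $T$ differ by at most $6\cdot50=300$. So the privacy inequality holds conditionally on each outcome of the coupling. It survives averaging over the coupling, because the DP inequality is linear and $\exp((a-1)\mathrm D_a)$ is jointly convex. ∎

### 5.1 Type I Error

In Lemmas 5.2 and 5.4, all probabilities and expectations are conditional on the stratum sizes. For a cell $v$ in a stratum with $M_z\ge2$, let $\mathbb E^v$ denote expectation when two of that stratum's signed records are placed in $v$ and the others are drawn as usual. For any function $\Psi$ of the counts,
$$\mathbb E\big[S_v(S_v-1)\Psi\big]=M_z(M_z-1)\,u_v^2\;\mathbb E^v[\Psi].\tag{2}$$

For $\ell=1,2$, the mean of $T_\ell$ given the locations of the signed records is
$$F_\ell=\sum_{v:\,S_v\ge2}b_v^2\,\frac{S_v(S_v-1)}{H_v}.$$
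Put $\mu_1=\mathbb EF_1$, $\mu_2=\mathbb EF_2$ and $\mu_3=\mathbb ET_3$. All three vanish under $H_0$. All three are nonnegative in general; for $\mu_3$ this is part of Lemma 5.4.

**Lemma 5.2.** For each $\ell$, with probability at least $1-\alpha/4$,
$$T_\ell\ge\mu_\ell/3-C\big(\sqrt{V_\ell L}+L\big).$$
Under $H_0$, with probability at least $1-\alpha/4$, we have $T_\ell\le C(\sqrt{V_\ell L}+L)$.

*Proof.* For $\ell=3$, McDiarmid's inequality gives $|T_3-\mu_3|\lesssim\sqrt{nL}$ with the required probability.

Now let $\ell\in\{1,2\}$. Write $F=F_\ell$ and $\kappa=\kappa_\ell$, and define
$$G=\sum_{v:\,S_v\ge2,\ |b_v|\le1/2}\frac{S_v(S_v-1)}{H_v}.$$

We first bound $\mathbb EG$. If $R\sim\mathrm{Bin}(M-2,a)$, then
$$\mathbb E\frac1{(R+2)^2}\le\mathbb E\frac1{(R+1)(R+2)}\le\frac1{M(M-1)a^2}.$$
Apply this to the row total and the column total of $v$. Cauchy–Schwarz and (2) then give
$$\mathbb E\,\frac{S_v(S_v-1)}{H_v}\le\frac{u_v^2}{\kappa(M_z)\,q_v}.$$
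If $|b_v|\le1/2$, then $q_v=(1-b_v)u_v\ge u_v/2$. Therefore
$$\mathbb EG\le2\sum_{z:\,M_z\ge2}\frac1{\kappa(M_z)}\le2V_\ell .$$
For $\ell=2$, the last step uses $1/\kappa_2(k)\le1+2k/c+kn/d$ and $\sum_zM_z\le n/2$.

Both $F$ and $G$ have the form in Lemma 4.3 with $f\ge0$. By Lemma 4.4, with probability at least $1-\alpha/8$,
$$F\ge\tfrac23\mu_\ell-CL,\qquad G\le4V_\ell+CL.\tag{3}$$

Next condition on the locations. Then $T_\ell=\sigma^\top A\sigma$, where $A_{tt'}=1/H_v$ for distinct records in a common cell $v$, and all other entries are zero. Write $\sigma=b+\zeta$, where $b$ is the vector of conditional means. We have
$$T_\ell-F=2b^\top A\zeta+\zeta^\top A\zeta,$$
and, since $H_v\ge S_v$,
$$\|A\|_{\rm op}\le1,\qquad\|Ab\|_2^2\le F,\qquad\|A\|_{\rm Frob}^2\le4F+G.$$

The coordinates of $\zeta$ are independent, centered and bounded by 2. Hoeffding's inequality bounds the linear term by $C\|Ab\|_2\sqrt x$. The Hanson–Wright inequality [RV13] bounds the quadratic term by $C(\|A\|_{\rm Frob}\sqrt x+\|A\|_{\rm op}x)$. Each bound fails with probability at most $2e^{-x}$. So with probability at least $1-\alpha/8$,
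$$|T_\ell-F|\le C\big(\sqrt{(F+G)L}+L\big)\le F/2+C\big(\sqrt{GL}+L\big).$$
Combining this with (3) proves the first claim. The second follows because $F=0$ under $H_0$. ∎

**Theorem 5.3.** For every $n$, Algorithm 1 has Type I error at most $\alpha$.

*Proof.* Take a union bound over the three null bounds in Lemma 5.2 and the bound in Lemma 3.2(a), and choose $C_0$ large enough. ∎

### 5.2 Power Analysis

We bound the means $\mu_\ell$ from below in terms of
$$U=\sum_z\gamma_z^2\,\mathbf 1\{N_z\ge4\},\qquad Y=\sum_z\gamma_z\,(N_z-3)_+ .$$

**Lemma 5.4.** We have
$$\mu_1\gtrsim\frac U{rc},\qquad\mu_2\gtrsim\frac{Y^2}{d+n},\qquad\mu_3\gtrsim\frac{Y^2}{Y+d+\sqrt{nd}}.$$

*Proof.* All sums in this proof are over strata with $N_z\ge4$. For these, $M_z\asymp M_z-1\asymp N_z-3$. By (2), Jensen's inequality and the identity $u_vb_v=(p_v-q_v)/2$,
$$\mu_\ell\gtrsim\sum_z\sum_{v\in z}\frac{M_z^2\,(p_v-q_v)^2}{\mathbb E^vH_v}\qquad(\ell=1,2).\tag{4}$$
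Let $R_i$ and $R'_j$ be the row and column totals of the $M_z-2$ freely drawn records. Then $\sum_{i,j}(2+R_i)(2+R'_j)=(2r+M_z-2)(2c+M_z-2)$. Hence
$$\sum_{v\in z}\mathbb E^vH_v\le2rc+M_z+4\kappa_\ell(M_z)(r+M_z)(c+M_z).\tag{5}$$

For $\ell=1$, the right side of (5) is $O(rcM_z^2)$. Cauchy–Schwarz within each stratum gives the first claim.

For $\ell=2$, the right side of (5) equals $6rc+M_z+4dM_z/n$, and its sum over strata is $O(d+n)$. Cauchy–Schwarz over all cells gives the second claim.

For $\ell=3$, fix $k\ge2$, and let $D$ be a sum of $k-2$ independent signs with mean $b$. Differentiating twice gives
$$e_k''(b)=\frac{k(k-1)}4\,\mathbb E\big[|D+2|-2|D|+|D-2|\big]\ge\frac{k(k-1)}2\Pr\nolimits_b[|D|\le1].$$
Moreover,
$$\Pr\nolimits_b[|D|\le1]=(1-b^2)^{\lfloor(k-2)/2\rfloor}\Pr\nolimits_0[|D|\le1],$$
which is $\gtrsim k^{-1/2}$ when $b^2\le1/k$. Since $e_k$ is even and convex,
$$e_k(b)-e_k(0)\gtrsim\min\{k^{3/2}b^2,\,k|b|\}\ge\frac{k(k-1)b^2}{k|b|+\sqrt k}.$$
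Cells with at most one record contribute zero to $T_3$. So (4) also holds for $\mu_3$, with $S_v|b_v|+\sqrt{S_v}$ in place of $H_v$. The denominators now sum to at most
$$\sum_z\sum_{v\in z}\Big(2+M_zu_v|b_v|+\sqrt{2+M_zu_v}\Big)\lesssim d+Y+\sqrt{nd}.$$
Cauchy–Schwarz gives the third claim. ∎

**Lemma 5.5.** Let $\mathbf p$ be $\gamma$-far and let $n\ge12$. Then at least one of the two inequalities
$$Y\ge\frac{n\gamma}6-CL,\qquad U\ge\frac{n^4\gamma^4}{Cs^3}-CL$$
holds with probability at least $1-\alpha/4$.

*Proof.* Let $\lambda_z=\mathbb EN_z$. Replacing $p$ by $q$ in each stratum gives a null distribution, so $\sum_z\lambda_z\gamma_z\ge n\gamma$.

If the strata with $\lambda_z\ge6$ contribute at least $n\gamma/2$ to this sum, then $\mathbb EY\ge n\gamma/4$.

Otherwise the strata with $\lambda_z<6$ contribute at least $n\gamma/2$. For these, $\Pr[N_z=4]\gtrsim\lambda_z^4$. Using $\gamma_z\le2$ and Hölder's inequality,
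$$\mathbb EU\gtrsim\sum_{z:\,\lambda_z<6}(\lambda_z\gamma_z)^4\gtrsim\frac{n^4\gamma^4}{s^3}.$$

Under deletion of one original record, both $Y$ and $U$ satisfy the hypotheses of Lemma 4.4 with $A=4$. That lemma completes the proof. ∎

**Theorem 5.6.** There is an absolute constant $C_1$ such that, if $\gamma\le1$ and $n\ge C_1(N_0+\Pi)$, then Algorithm 1 rejects every $\gamma$-far distribution with probability at least $1-\alpha$.

*Proof.* Write $A\gg B$ if $A/B$ can be made larger than any given constant by increasing $C_1$. Then (N1)–(N4) and (P) hold with $\gg$. In particular, (N1) gives $n\gamma\gg L$ and $n^2\gamma^2/d\gg L$.

By Lemmas 3.2(a) and 5.2, it suffices to show that on the event of Lemma 5.5 some $\ell$ satisfies
$$\mu_\ell\gg\sqrt{V_\ell L}+L+K.\tag{6}$$

Suppose first that the bound on $Y$ holds, so that $Y\gtrsim n\gamma$.

- If $n\le d$, then $\mu_2\gtrsim n^2\gamma^2/d$. Now (6) follows from (N1), (N2), (N3) and (P).
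- If $n>d$, then $\mu_3\gtrsim\min\{n\gamma,\,n^{3/2}\gamma^2/\sqrt d\}$. Now (6) follows from (N1) and (P).

Suppose instead that the bound on $U$ holds. Then $\mu_1\ge B/C-CL$, where $B=n^4\gamma^4/(s^2d)$. By (N4) and (P), $B\gg\sqrt{V_1L}+K$. It remains to check that $B\gg L$. If $L\le s$, this holds because $L\le V_1$. If $L>s$, then $B\ge(n^2\gamma^2/d)^2/s\gg L$. ∎

This proves the upper bound in Theorem 4.1.

## 6 Lower Bounds for General Private Tests

Fix a private test on $n$ records whose two errors are at most $\alpha$, and let $\gamma\le10^{-4}$.

We may assume that $\alpha\le10^{-8}$. Otherwise, take a majority vote over a constant number of disjoint samples. This preserves privacy, and decreasing $\alpha$ only increases $N_0+\Pi$. We may also assume that $r=2r'$ and $c=2c'$ are even, by leaving a row or a column empty.

### 6.1 Reduction to Independent Units

Put
$$m=8(n+L),\qquad\Gamma=1100\,\gamma m\le m/8 .$$
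We will prove (N1)–(N4) and (P) with $m$ in place of $n$, and show that $m\asymp n$.

Extend the test to multisets $X$ of any size. Pad $X$ with copies of a fixed record if it has fewer than $n$ records, then run the test on $n$ records sampled without replacement. Let $\phi(X)$ be the rejection probability. After one insertion into $X$, the two samples can be coupled to differ in at most one record. So Lemma 3.2(b) gives
$$\phi(X')\le\tfrac14+\phi(X)/\sqrt\alpha\qquad\text{whenever }\|X-X'\|_1\le K/4.\tag{7}$$

An *intensity* is a nonnegative table $\Lambda$, and its *mass* $|\Lambda|$ is the sum of its entries. Let $X$ have independent Poisson counts with means $\Lambda$. If $|\Lambda|\ge m$, then $X$ has fewer than $n$ records with probability at most $e^{-m/8}\le\alpha$. The extended test therefore has error at most $2\alpha$ whenever $|\Lambda|\ge m$ and $\Lambda/|\Lambda|$ is null or $\gamma$-far.

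Group the rows into consecutive pairs, and likewise the columns. This tiles each stratum by $2\times2$ *blocks*. Give cell $(x,y,z)$ the *color* $g=(-1)^{x+y}$. The *defect* of a union of blocks is the sum, over those blocks, of the smaller singular value of $\Lambda$ on the block. In a null table each block has rank at most one, and the entrywise $\ell_1$ norm dominates the operator norm. Hence $\Lambda/|\Lambda|$ is $\gamma$-far if the total defect is at least $\gamma|\Lambda|$.

A *design* consists of $J\ge1$ disjoint unions of blocks of the same dimensions, called *units*, and a fixed intensity of mass at most $m$ on the remaining cells. The intensities of the units are drawn independently, either all from a law $\nu_0$ or all from a law $\nu_1$. We require the following.

1. The table always has mass at least $m$. Under $\nu_0$, each stratum always has rank at most one.
2. Under $\nu_1$, a unit has expected mass at most $m/J$, and has defect at least $\Gamma/(10J)$ with probability at least $0.49$.

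Let $P_0$ and $P_1$ be the resulting laws of the counts in one unit. Let $W$ be the least expected $\ell_1$ distance over couplings of $P_0$ and $P_1$. Let $h^2=\sum(\sqrt{P_0}-\sqrt{P_1})^2$ be their squared Hellinger distance. Recall that $h^2$ is subadditive over products, and that $\mathrm{TV}^2\le h^2\le\min\{2\,\mathrm{TV},\chi^2\}$.

**Lemma 6.1.** Every design satisfies (a) $JW\gtrsim K$ and (b) $Jh^2\gtrsim\min\{J,L\}$.

*Proof.* Call a group of $k$ units drawn from $\nu_1$ *good* if its mass is at most $10km/J$ and at least $k/10$ of its units have defect at least $\Gamma/(10J)$. Two applications of Markov's inequality show that a group is good with probability at least $0.39/0.9-0.1=1/3$. If the units are partitioned into good groups, the table has mass at most $11m$ and defect at least $\Gamma/100=11\gamma m$. It is then $\gamma$-far. Let $X^0$ and $X^1$ denote the counts under $\nu_0$ and $\nu_1$.

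(a) Suppose that $JW\le K/100$. Couple each unit optimally, and treat all units as one group. With probability at least $1/3-1/25>0.29$, the group is good and $\|X^0-X^1\|_1\le K/4$. On this event, (7) gives
$$1\le(1-\phi(X^1))+\tfrac14+\phi(X^0)/\sqrt\alpha .$$
Integrating over the event gives $0.29\le2\alpha+\frac14+2\sqrt\alpha$, which is false.

(b) Split the units into $G=\min\{J,\lfloor L/2\rfloor\}$ groups of size at most $2J/G$, and suppose that $Jh^2\le G/800$. The two laws of each group are then within total variation distance $1/20$. Couple each group maximally, independently across groups. With probability at least $4^{-G}\ge2^{-L}$, every group is good and $X^0=X^1$. On this event, $\phi(X^0)+1-\phi(X^1)=1$. Hence $2^{-L}\le4\alpha$, which is false. ∎

### 6.2 Perturbed Blocks

**Lemma 6.2.** We have $m\asymp n$. Inequality (N1) holds, and the first three quantities in (P) are $\gtrsim K$.

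*Proof.* Take the $J=d/4$ blocks as units. Put $w=m/d$ and $\mu=\Gamma/d\le w/8$. Under $\nu_0$ each cell has intensity $w$. Under $\nu_1$ it has intensity $w+\xi\mu g$, where $\xi$ is a fair sign attached to the block. The defect of a block is $2\mu$, so this is a design.

A direct calculation gives $\chi^2(P_1\|P_0)=\cosh(4\mu^2/w)-1$. Since $h^2\le2$, it follows that $h^2\lesssim\mu^4/w^2$. Lemma 6.1(b) gives
$$m^2\gamma^4/d\gtrsim\min\{d,L\}.$$

Next set every $\xi=1$. The likelihood ratio of this $\gamma$-far table to the constant table has second moment $e^{\Gamma^2/m}$. Cauchy–Schwarz gives $1/2\le(2\alpha e^{\Gamma^2/m})^{1/2}$, so $\Gamma^2/m\ge L/2$. Together with the previous bound, this proves (N1). It also gives $m\ge32L$, and hence $m\asymp n$.

We bound $W$ by Kantorovich duality. Let $f$ be a 1-Lipschitz function of the four counts, and let $\psi(t)$ be its mean under the intensity $w+tg$. For a Poisson variable $X$ with mean $\lambda$ and a Lipschitz function $F$,
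$$\frac{\partial}{\partial\lambda}\mathbb EF(X)=\mathbb E[F(X+1)-F(X)]=\frac{\mathbb E[F(X)(X-\lambda)]}\lambda .$$
The first expression writes $\psi'$ as a sum of four expectations of functions bounded by 1. Differentiating again, with either expression, gives $|\psi''(t)|\lesssim\min\{1,w^{-1/2}\}$ for $|t|\le\mu$. Therefore
$$W=\sup_f\left|\frac{\psi(\mu)+\psi(-\mu)}2-\psi(0)\right|\lesssim\min\left\{\mu,\ \frac{\mu^2}{\sqrt w},\ \mu^2\right\}.$$
Multiply by $J$ and apply Lemma 6.1(a). ∎

### 6.3 Rare Strata

The fourth privacy term comes from strata in which the two hypotheses look the same unless four records appear and collide in both a row pair and a column pair.

Let $Q$ be the law of a list $v_1,\dots,v_k$ of $k\sim\mathrm{Poisson}(1)$ independent uniform cells of a unit. An intensity on the unit is determined by its mass $\lambda$ and its *shape* $f$, a nonnegative function with average one. Its records, listed in random order, have density $e^{1-\lambda}\lambda^k\prod_tf(v_t)$ with respect to $Q$.

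**Lemma 6.3.** We have $m^4\gamma^4/(s^2d)\gtrsim K$.

*Proof.* Suppose first that $\Gamma>s-1$. Since (N1) gives $m\gamma\gtrsim1$, we have $m\gamma\gtrsim s$. The claim then follows from $m^2\gamma^2/d\gtrsim K$.

Now suppose that $\Gamma\le s-1$. Give one stratum a constant intensity of mass $m$, and take the other $J=s-1$ strata as units. Put
$$\lambda=\Gamma/J\le1,\qquad\pi=\min\{1,m/J\}/100 .\tag{8}$$

Under both laws, a unit is a *decoy* with probability $\pi$. A decoy has mass 1 and shape
$$\tfrac14\big(1+r'\mathbf 1\{x\in I\}\big)\big(1+c'\mathbf 1\{y\in I'\}\big),$$
where $I$ is a uniform row pair and $I'$ is an independent uniform column pair. The decoys play a role only in the appendix.

Otherwise the unit has mass $\lambda$. Using independent fair signs $\xi_i$ and $\xi'_j$, set
$$a(x)=\tfrac12(-1)^x\xi_{\lceil x/2\rceil},\qquad a'(y)=\tfrac12(-1)^y\xi'_{\lceil y/2\rceil}.$$
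Under $\nu_0$ the shape is $1+a(x)$ or $1+a'(y)$, with equal probability. Under $\nu_1$ it is $1$ or $1+a(x)+a'(y)$, with equal probability.

All shapes under $\nu_0$ have rank one. Up to swapping rows and columns, each block of $1+a+a'$ is $\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$, whose smaller singular value is $\sqrt2-1$. That shape therefore gives defect $(\sqrt2-1)\lambda/4\ge\lambda/10$. So this is a design.

The densities $f_0,f_1$ of the two laws with respect to $Q$ satisfy $f_1-f_0=(1-\pi)e^{1-\lambda}\lambda^k\psi_k$, where
$$\psi_k=\frac12\sum_{A,B}\mathbb E\Big[\prod_{t\in A}a(x_t)\Big]\,\mathbb E\Big[\prod_{t\in B}a'(y_t)\Big].$$
The sum is over disjoint nonempty sets $A,B\subseteq[k]$, since all other terms cancel. Thus $|\psi_k|\le2^k$. Also, $\psi_k$ vanishes outside the event $E_k$ that $k\ge4$, two records share a row pair, and two records share a column pair. Under $Q$, rows and columns are independent, so $E_k$ has probability at most $k^4/(r'c')$ given $k$.

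Under a maximal coupling, the distance between the two histograms is at most their combined size when they differ. Hence
$$W\le\int k\,|f_1-f_0|\,dQ\lesssim\sum_{k\ge4}\frac{k^5(2\lambda)^k}{k!\,rc}\lesssim\frac{\lambda^4}{rc}.$$
Lemma 6.1(a) now gives $K\lesssim s\lambda^4/(rc)\asymp m^4\gamma^4/(s^2d)$. ∎

The remaining inequalities do not involve privacy, and we prove them in the appendix.

**Lemma 6.4.** Inequalities (N2), (N3) and (N4) hold.

Lemmas 6.2, 6.3 and 6.4 give $n\gtrsim N_0+\Pi$. This completes the proof of Theorem 4.1.

## 7 Application – Independence Test

When $s=1$, the last two terms of $N_0$ and the last term of $\Pi$ are dominated by the others.

**Corollary 7.1.** Under the conditions of Theorem 4.1, private independence testing in an $r\times c$ table has
$$
n^*\asymp\frac{\sqrt{rcL}+L}{\gamma^2}+\frac{r^{2/3}(cL)^{1/3}}{\gamma^{4/3}}+\frac K\gamma+\frac{(rc)^{1/3}K^{2/3}}{\gamma^{4/3}}+\frac{\sqrt{rcK}}\gamma .
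$$

For example, take a square table and constant $\alpha$. Then $\epsilon$-DP costs only a constant factor in sample size exactly when $\epsilon\gtrsim\max\{\gamma^2,\gamma/\sqrt r\}$.

The zCDP tests of [KR17] see the data only through the histogram with independent $N(0,1/\rho)$ noise in each cell. No choice of statistic makes that approach optimal in large tables.

**Theorem 7.2.** Let $\gamma\le1/2$. Any test that sees only this noisy histogram, and has both errors at most $1/3$, needs
$$n\gtrsim\frac1\gamma\min\left\{\frac{d^{3/4}}{\sqrt\rho},\ \frac{\sqrt d}\rho\right\}.$$

*Proof.* Again assume that $r$ and $c$ are even. Compare the uniform distribution with the $\gamma$-far distributions $(1+2\gamma\xi g)/d$, where each block has its own fair sign $\xi$.

To generate a record, choose a uniform block and *mark* the record with probability $2\gamma$. Under the alternative, a marked record goes to a uniform cell of color $\xi$ in its block. In every other case the record goes to a uniform cell of its block. Reveal the unmarked records and the number $B$ of marked records in each block. The revealed information has the same law under both hypotheses, and given it the blocks are independent.

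After subtracting the unmarked counts and rescaling, a block shows $y+N(0,I_4)$ for a random vector $y$ with $\|y\|_2\le B\sqrt\rho$. The vector $y$ has the same mean under both hypotheses, and the same law if $B\le1$.

Suppose that $B\sqrt\rho\le1$. With respect to $N(0,I_4)$, the two densities have the form $\mathbb E\exp(\langle x,y\rangle-\|y\|^2/2)$. Both are at least $e^{-\|x\|-1/2}$. By Taylor's theorem they differ by $O\big(B^2\rho\,(1+\|x\|^2)e^{\|x\|}\big)$. So the squared Hellinger distance for the block is $O(\rho^2B^4\mathbf 1\{B\ge2\})$. The same bound is trivial if $B\sqrt\rho>1$.

Finally, $B$ is binomial with mean $\beta=8n\gamma/d$, so $\mathbb E[B^4\mathbf 1\{B\ge2\}]\lesssim\beta^2+\beta^4$. A successful test requires total variation distance at least $1/3$. Hence $d\rho^2(\beta^2+\beta^4)\gtrsim1$, which is the claim. ∎

For a square two-way table with constant $\gamma,\alpha$ and $\rho=d^{-1/2}$, every such test needs $\Omega(d)$ records. Algorithm 1 needs $O(d^{5/8})$.

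## 8 Conclusions

We have found the optimal sample size for private tests of independence and conditional independence under pure, approximate and zero-concentrated differential privacy. The privacy definition enters only through the number $K$. Unknown row and column probabilities add nothing to the cost of privacy, while rare strata add the term $(s^2dK)^{1/4}/\gamma$. Weighting a chi-square statistic by its own margins gives both bounded sensitivity and the concentration needed for optimal power.

Our constants are large, and we have not tried to optimize them. We make no claim that Algorithm 1 outperforms the projected statistic of Kifer and Rogers on small tables. Under $H_0$ the signs are independent fair coins given their locations, so calibration by resampling the signs is a natural route to a practical version.

## A Proofs for Section 6

We prove Lemma 6.4, keeping the notation of Section 6 and writing $m$ in place of $n$.

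### A.1 Proof of (N2)

Let $J=rs/2-1$. If $J<m$, then $m/c\lesssim m^2/d$, and (N2) follows from (N1). So assume that $J\ge m$.

Give one row pair of one stratum a constant intensity of mass $m$. Take the other $J$ row pairs as units, and define $\lambda$ and $\pi$ by (8). With probability $\pi$, a unit has mass 1 and constant shape under both laws. Otherwise it has mass $\lambda$. Its shape is then $1$ under $\nu_0$ and $1+\xi g$ under $\nu_1$, with a fair sign $\xi$ for each block. The latter has defect $\lambda/2$, so this is a design.

We have $f_0\ge\pi$ and $|f_1-f_0|\le e(2\lambda)^k$. The difference vanishes unless two records share a block. Given $k$, this has $Q$-probability at most $k^2/c'$. Hence
$$h^2\le\int\frac{(f_1-f_0)^2}{f_0}\,dQ\lesssim\frac1{\pi c}\sum_{k\ge2}\frac{k^2(2\lambda)^{2k}}{k!}\lesssim\frac{\lambda^4}{\pi c}.$$
Since $J\ge m\ge L$, Lemma 6.1(b) gives $L\lesssim Jh^2\lesssim m^3\gamma^4c/d^2$. This is (N2). ∎

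### A.2 Proof of (N3) and (N4) when $\Gamma\le s-1$

Use the design of Lemma 6.3. On $E_k$, consider the decoy whose $I$ is a row pair holding two records and whose $I'$ is a column pair holding two records. Its contribution shows that $f_0\ge\pi4^{-k}r'c'$. Therefore
$$h^2\lesssim\frac1{\pi(rc)^2}\sum_{k\ge4}\frac{k^4(4\lambda)^{2k}}{k!}\lesssim\frac{\lambda^8}{\pi(rc)^2}.$$
By (N1), $J\ge\Gamma\gtrsim L$. Lemma 6.1(b) then gives
$$L\lesssim Jh^2\lesssim\frac{m^8\gamma^8}{s^4d^2\min\{m,s\}},$$
which is (N4). Since $\min\{m,s\}\ge\Gamma\asymp s\lambda$ and $\lambda\le1$, we also obtain (N3):
$$\frac{m^2\gamma^2}d\asymp\frac1{\lambda^2}\cdot\frac{m^4\gamma^4}{s^2d}\gtrsim\frac{\sqrt{s\lambda L}}{\lambda^2}\ge\sqrt{sL}.\qquad∎$$

### A.3 Proof of (N3) and (N4) when $\Gamma>s-1$

Here $m\gamma\gtrsim s$, so (N3) implies (N4). If $s\le L+1$, then (N3) follows from (N1). So let $J=s-1>L$ and $\lambda=\Gamma/J>1$. If $\lambda>c'$, then $m\gtrsim sc$, and (N3) follows from (N2). We may therefore assume that $1<\lambda\le c'\le r'$.

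*The design.* Give one stratum a constant intensity of mass $m$, and take the other strata as units. Within a unit, draw independent variables $\eta_i\sim\mathrm{Bernoulli}(\lambda/r')$ and $\eta'_j\sim\mathrm{Bernoulli}(\lambda/c')$. Give block $(i,j)$ the mass
$$\Theta_{ij}=\lambda A_iB_j,\qquad A_i=\frac1{r'}+\frac{\eta_i}\lambda,\qquad B_j=\frac1{c'}+\frac{\eta'_j}\lambda .$$
Put $\mu=\lambda/(r'c')\le\Theta_{ij}$. The cells of the block have intensity $\Theta_{ij}/4$ under $\nu_0$. Under $\nu_1$ they have intensity $(\Theta_{ij}+\mu\xi_{ij}g)/4$, with independent fair signs $\xi_{ij}$.

A unit has expected mass $4\lambda\le m/J$. It has rank one under $\nu_0$ and defect $\lambda/2$ under $\nu_1$. So this is a design.

Let $\tau=r'c'\mu^2=\lambda^2/(r'c')$. We will show that $h^2\lesssim\tau^2$. Lemma 6.1(b) then gives $s\tau^2\gtrsim L$. This is (N3), because $s\tau\asymp m^2\gamma^2/d$.

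*Reduction to one collision.* Generate the records as follows. Draw block counts $S_{ij}\sim\mathrm{Poisson}(\Theta_{ij})$, and mark each record independently with probability $\mu/\Theta_{ij}$. Under $\nu_1$, the marked records in block $(i,j)$ get color $\xi_{ij}$. All other records, and all records under $\nu_0$, get independent fair colors. Each record then goes to a uniform cell of its color in its block. It suffices to compare the two laws of $S$ together with the ordered list of colors.

Call two marked records in the same block a *collision*. The marked counts are independent $\mathrm{Poisson}(\mu)$ variables. Since $\mu\le\tau$, the probability of two or more collisions is at most $\tau^2+r'c'\mu^3\le2\tau^2$. On that event, replace all colors by independent fair colors. This changes the alternative law by at most $4\tau^2$ in squared Hellinger distance.

Given $S$, the modified law has density
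$$1+\sum_{\{t,t'\}}\theta_{tt'}(S)\,g_tg_{t'}$$
with respect to the null law. The sum is over pairs of records in a common block, and $\theta_{tt'}(S)$ is the conditional probability that $\{t,t'\}$ is the only collision. For a pair in block $(i,j)$, we have $\theta_{tt'}(S)\le\mathbb E[\mu^2/\Theta_{ij}^2\mid S]$. The products $g_tg_{t'}$ are orthonormal under the null law. So the chi-square divergence of the modified law from the null law is at most $\mu^4\sum_{i,j}R_{ij}$, where
$$R_{ij}=\mathbb E\Big[S_{ij}(S_{ij}-1)\,\mathbb E[\Theta_{ij}^{-2}\mid S]^2\Big].$$
It remains to prove that $R_{ij}\lesssim r'c'$.

*Bounding $R_{ij}$.* Let $P_\Theta$ be the probability mass function of $S$ given $\Theta$. If $S'$ is obtained from $S$ by removing two records from block $(i,j)$, then $S_{ij}(S_{ij}-1)P_\Theta(S)=\Theta_{ij}^2P_\Theta(S')$. Bayes' rule therefore gives
$$R_{ij}=\sum_{S'}\frac{\big(\mathbb E\,P_\Theta(S')\big)^2}{\mathbb E\big[\Theta_{ij}^2P_\Theta(S')\big]}.$$

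Let $\Theta^*\ge\Theta$ be obtained by setting $\eta_i=\eta'_j=1$. The event $\eta_i=\eta'_j=1$ has probability $\lambda^2/(r'c')$, and on it $\Theta_{ij}\ge1/\lambda$. So the denominator is at least $\mathbb EP_{\Theta^*}(S')/(r'c')$. By Cauchy–Schwarz,
$$
\frac{R_{ij}}{r'c'}\le\mathbb E\sum_{S'}\frac{P_\Theta(S')^2}{P_{\Theta^*}(S')}
=\mathbb E\exp\Big(\sum_{k,l}\frac{(\Theta^*_{kl}-\Theta_{kl})^2}{\Theta^*_{kl}}\Big)
\le\mathbb E\,e^{|\Theta^*|-|\Theta|}.
$$

Finally, $|\Theta^*|-|\Theta|\le\sum_kA_k+\sum_lB_l+1$. The two sums are independent. Because $\lambda\ge1$,
$$\mathbb E\,e^{\sum_kA_k}\le\exp\big(1+\lambda(e^{1/\lambda}-1)\big)\le e^e,$$
and the same bound holds for $\sum_lB_l$. Hence $R_{ij}\lesssim r'c'$, and the chi-square divergence is $O(\tau^2)$. The triangle inequality for the Hellinger distance gives $h^2\lesssim\tau^2$, as required. ∎
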